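\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{A noise floor for soccer balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelino-Camelia, Freidel, Kowalski-Glikman and Smolin computed the thermal
fluctuations of the total momentum of an $N$-particle body in relative locality
to order $M_P^{-2}$, and proposed a condition on the composition law that
removes a term growing with $N$. We treat the problem without expanding in
$1/M_P$. For a large class of laws we prove that the mean-square fluctuation of
the momentum per constituent is at most a constant times $1/N+\eps/M_P$, in
units of the one-particle variance, where $\eps$ is the mean constituent energy.
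The bound holds for every $N$, is fully nonlinear in the fluctuations, and is
optimal. It covers the $\kappa$-Poincar\'e and Snyder laws, also at relativistic
temperatures. At linear order in the fluctuations we classify all associative
laws and give a curvature criterion that needs no associativity. An exact sum
rule shows that the cancellation proposed earlier cannot occur, and the earlier
condition turns out to be neither necessary nor sufficient for small
fluctuations.
\end{abstract}
\maketitle

\section{Introduction}

In relative locality \cite{principle} momenta are combined by a nonlinear law
$\oplus$ with a scale $M_P$. The soccer-ball problem asks whether the
nonlinearities pile up in a body with many constituents. Ref.~\cite{soccer}
showed that they do not when all $N$ constituents have the same momentum.
Hossenfelder \cite{comment} objected that thermal motion gives corrections that
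grow with $N$. In reply, Amelino-Camelia, Freidel, Kowalski-Glikman and Smolin
\cite{noisy} computed the variance of the total momentum for constituents of
mass $m$ at temperature $T\ll m$. They worked to linear order in the thermal
deviations and to second order in $1/M_P$. They found a relative variance of
order $NmT/M_P^2$, and concluded that a law is safe if its Taylor coefficients,
recalled below, obey
\be\label{old}
\Gamma_i{}^0{}_k\,\Gamma_j{}^{0k}+2S_{(ij)}{}^{00}=0 .
\ee
They left open the case of relativistic temperatures and the search for a
geometric criterion. The subject has since been reviewed in \cite{review}, and
Refs.~\cite{identity,multi} argued that the total momentum should be defined by
the linear sum instead. We know of no later calculation of the fluctuations of
the nonlinear sum.

The expansion parameter of \cite{noisy} is $N\eps/M_P$, with $\eps$ the mean
energy of a constituent. For an actual soccer ball it is about $10^7$, so the
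question needs an all-orders treatment. Our main result, Theorem~\ref{main}, is
that for a large class of laws the total momentum $P^{(N)}$ satisfies
\be\label{bound}
\Big\langle\Big|\frac{P^{(N)}}{N}-\bar p\Big|^2\Big\rangle
\le K\Big(\frac1N+\frac{\eps}{M_P}\Big)\big\langle|\delta p|^2\big\rangle
\qquad\text{for all }N .
\ee
Here $\bar p$ is the mean constituent momentum, $\delta p$ is the deviation from
it, and $K$ is independent of $N$ and $\eps$. Thus a heavy body has relative
fluctuations no larger, up to a constant, than those of an undeformed body of
one Planck mass.

Section~\ref{s:sum} derives a sum rule and uses it to correct the second-order
result. Section~\ref{s:lin} keeps the linearization in $\delta p$ but includes
all orders in $1/M_P$. Section~\ref{s:nonlin} removes the linearization, and
Section~\ref{s:ex} gives explicit results for the two standard laws.

\section{Total-momentum fluctuations and an exact sum rule}\label{s:sum}

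We use the model of \cite{noisy}. The law $\oplus$ is smooth, has identity $0$,
and is assumed to admit normal coordinates, in which
\be\label{normal}
(ap)\oplus(bp)=(a+b)p
\ee
for scalars $a,b$. The momenta $p^a=\bar p+\delta p^a$ are independent and
identically distributed, with mean $\bar p=\eps(1,\bar\bv)$ and covariance
$C=\langle\delta p\,\delta p^T\rangle$. A nonrelativistic gas at rest has
$\eps\simeq m$ and $C_{ij}\simeq mT\delta_{ij}$, but we keep $C$ arbitrary. The
total momentum is
\be\label{rec}
P^{(n)}=P^{(n-1)}\oplus p^n,\qquad P^{(0)}=0 .
\ee
Nesting the brackets the other way, as in \cite{soccer}, amounts to using the
opposite law $(P,q)\mapsto q\oplus P$. By (\ref{normal}), $P^{(N)}/N$ is the
momentum that each constituent of a rigid body with the same total would have.

We write $|\cdot|$ for the Euclidean norm of components and for the associated
operator norm, and $p\cdot q=p_0q_0-\mathbf p\cdot\mathbf q$. We set $M_P=1$
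except where it is displayed. The letters $c,K$ denote positive constants that
may change from line to line but never depend on $N$, $\eps$ or $C$.

To linear order in the deviations,
$P^{(N)}=N\bar p+\sum_aW_a\,\delta p^a$. With $w_a=W_a/N$, the quantity studied
in \cite{noisy} is the covariance of $P^{(N)}/N$,
\be
\sigma^2=\sum_{a=1}^Nw_a\,C\,w_a^T .
\ee

\begin{theorem}\label{sumrule}
For every law obeying (\ref{normal}), and every bracketing of the sum,
$W_a\bar p=\bar p$ and $\sum_aw_a=1$. Consequently
\be\label{pyth}
\sigma^2=\frac CN+\sum_a\Big(w_a-\frac1N\Big)\,C\,\Big(w_a-\frac1N\Big)^T .
\ee
\end{theorem}

\noindent{\it Proof.} Rescaling one $p^a$ along $\bar p$ and using
(\ref{normal}) gives $W_a\bar p=\bar p$. If all constituents have momentum $p$,
the total is $Np$. Differentiating this identity at $p=\bar p$ gives
$\sum_aW_a=N$. Now write $w_a=1/N+(w_a-1/N)$ in $\sigma^2$. The cross terms sum
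to zero. $\square$

\medskip
This is the decomposition behind the Gauss--Markov theorem of statistics. Each
term in (\ref{pyth}) is positive semidefinite, so a deformation can only
increase $\sigma^2$.

To compare with \cite{noisy}, expand
\be
p\oplus q=p+q+M_P^{-1}\Gamma(p,q)
+M_P^{-2}\big[\Delta(p,p,q)+\tilde\Delta(q,q,p)\big]+\cdots .
\ee
By (\ref{normal}), $\Gamma$ is antisymmetric. At first order
$P^{(N)}=\sum_ap^a+M_P^{-1}\sum_{a<b}\Gamma(p^a,p^b)$, so
$W_a=1-(N+1-2a)\Gamma^{\bar p}/M_P+O(M_P^{-2})$, where
$\Gamma^{\bar p}=\Gamma(\bar p,\cdot)$. Since $\sum_a(N+1-2a)^2=N(N^2-1)/3$,
Eq.~(\ref{pyth}) gives, at fixed $N$,
\be\label{second}
\sigma^2=\frac CN+\frac{N^2-1}{3NM_P^2}\,
\Gamma^{\bar p}\,C\,(\Gamma^{\bar p})^T+O(M_P^{-3}) .
\ee
The coefficients $\Delta$ and $\tilde\Delta$ drop out. At this order the
first-order law used in \cite{comment} is therefore enough.

The discrepancy with \cite{noisy} lies in the tensor
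$S_\alpha{}^{\mu\nu\rho}=3\Delta_\alpha{}^{(\mu\nu\rho)}$ of (\ref{old}).
Equation (\ref{normal}) requires
$a^2b\,\Delta(p,p,p)+ab^2\tilde\Delta(p,p,p)=0$ for all $a,b$. The two terms
vanish separately, so $S=0$. Ref.~\cite{noisy} imposed only the vanishing of
$\Delta(p,p,p)+\tilde\Delta(p,p,p)$. Under that weaker assumption, summing
(\ref{rec}) for a rigid body gives
\[
P^{(N)}=Np+\frac{N(N-1)(N-2)}{9M_P^2}\,S(p,p,p)+\cdots .
\]
A nonzero $S$ thus restores the soccer-ball problem for rigid motion. With
$S=0$, condition (\ref{old}) just says $\Gamma_i{}^{0j}=0$.

The weights can also be found exactly. Define
\be
G_n=\frac1n\,\frac{\partial(P\oplus q)}{\partial q}
\Big|_{P=(n-1)\bar p,\;q=\bar p},
\ee
and let $L_n$ be the derivative of $P\oplus q$ with respect to $P$ at the same
point. Differentiating $[(n-1)p]\oplus p=np$ gives $(n-1)L_n=n(1-G_n)$. Hence
$V_n=P^{(n)}/n$ obeys $\delta V_n=(1-G_n)\delta V_{n-1}+G_n\delta p^n$, and
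\be\label{weights}
w_a=(1-G_N)\cdots(1-G_{a+1})\,G_a .
\ee
This is a recursion of the Robbins--Monro type \cite{RM}, and several estimates
below follow the usual pattern for such recursions.

Equation (\ref{weights}) shows that (\ref{old}) is not sufficient for small
fluctuations. The Lorentz-covariant law
$P\oplus q=P+q+(P\cdot P)q-(P\cdot q)P$ obeys (\ref{normal}) and has
$\Gamma=S=0$. For a body at rest, $w_N=G_N$ multiplies spatial vectors by
$[1+(N-1)^2\eps^2]/N$. So $\tr\sigma^2$ grows at least like $N^2$.

\section{Size of fluctuations to all orders in the Planck scale}\label{s:lin}

The linearized form of (\ref{bound}) is
\be\label{linbound}
\tr\sigma^2\le K\,(1/N+\eps)\,\tr C\qquad\text{for all }N .
\ee
It follows from $\sum_a|w_a|^2\le K(1/N+\eps)$.

\subsection{Associative laws}

Let $\oplus$ be the product of a Lie group. Normal coordinates are then
exponential coordinates, continued along the ray through $\bar p$. Put
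$X=\mathrm{ad}_{\bar p}=2\Gamma^{\bar p}=\eps\hat X$ and $A=e^X$, with $\hat X$
held fixed. We vary $e^{P^{(N)}}=e^{p^1}\cdots e^{p^N}$ using
$\delta(e^p)e^{-p}=\varphi(\mathrm{ad}_p)\delta p$, where
$\varphi(z)=(e^z-1)/z$. This gives
\[
\varphi(NX)\,\delta P^{(N)}=\varphi(X)\sum_aA^{a-1}\delta p^a .
\]
We have $N\varphi(NX)=\varphi(X)\sum_{b=0}^{N-1}A^b$, and $\varphi(X)$ is
invertible for $|X|\le\pi$. Therefore
\be\label{lie}
w_a=\big(1+A+\dots+A^{N-1}\big)^{-1}A^{a-1} .
\ee
If the inverse does not exist, we count $\tr\sigma^2$ as infinite.

\begin{theorem}\label{groups}
Let $\eps\le1$ and $|X|\le\pi$.
\begin{itemize}
\item[(i)] If $\hat X$ has no nonzero purely imaginary eigenvalue and
$\ker\hat X^2=\ker\hat X$, then (\ref{linbound}) holds.
\item[(ii)] Otherwise $\tr\sigma^2\ge c\,(N-1)\,\eps^2\lambda_{\min}(C)$ for
all $N$, where $\lambda_{\min}$ is the smallest eigenvalue.
\end{itemize}
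\end{theorem}

\noindent{\it Proof.} (i) The Lie algebra is the direct sum of $\ker\hat X$ and
two invariant subspaces, on which the eigenvalues have negative and positive
real part respectively. On the kernel, $w_a=1/N$. On the negative subspace,
\[
w_a=(1-A^N)^{-1}(1-A)A^{a-1},\qquad
|1-A|\le K\eps,\qquad |A^{a-1}|\le Ke^{-c(a-1)\eps}.
\]
There $1-e^{x\hat X}$ is invertible for all $x>0$. It behaves as $-x\hat X$ for
$x\to0$ and tends to $1$ for $x\to\infty$. Thus
$|(1-A^N)^{-1}|\le K[1+1/(N\eps)]$, and
\[
\sum_a|w_a|^2\le K(\eps+1/N)^2\min(N,1/\eps)\le K(\eps+1/N).
\]
The positive subspace reduces to this case, because (\ref{lie}) is invariant
under $X\to-X$, $a\to N+1-a$.

(ii) For any complex unit vector $\xi$ we have
$\tr\sigma^2\ge\lambda_{\min}(C)\sum_a|w_a\xi|^2$. If $X\xi=i\omega\xi$ with
$\omega\neq0$ real, then
\[
\sum_a|w_a\xi|^2=\frac{N\sin^2(\omega/2)}{\sin^2(N\omega/2)}
\ge\frac{N\omega^2}{\pi^2}.
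\]
If $X^2\xi=0\ne X\xi$, then $Nw_a\xi=\xi+(a-\frac{N+1}2)X\xi$, and
\[
\sum_a|w_a\xi|^2=\frac1N+\frac{N^2-1}{12N}\,|X\xi|^2 .
\]
Both $\omega$ and $X\xi$ are proportional to $\eps$. $\square$

\medskip
A thermal $C$ is positive definite, because a mass shell lies in no hyperplane.
So Theorem~\ref{groups} decides every associative law. The growth with $N$
anticipated in \cite{comment} does occur if the torsion $\Gamma^{\bar p}$ has a
nonzero imaginary eigenvalue or a nontrivial nilpotent block. In all other cases
it is an artifact of truncating at (\ref{second}). The nilpotent case is related
to the known anomalous scaling of biased random walks on nilpotent groups; see
\cite{BB} and references therein.

\subsection{A curvature criterion}

We now drop associativity. Suppose the coordinates are also Riemann normal for a
Lorentzian metric on momentum space, and take $\bar\bv=0$. The energy axis
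$s\mapsto(s,\mathbf0)$ is a geodesic. By the Gauss lemma, the vectors orthogonal
to it are the spatial ones. Write the equation of geodesic deviation for these
vectors as $J''=\mathcal T(s)J$.

\begin{theorem}\label{curv}
Suppose that $\mathcal T(s)\ge\ell^2>0$ for all $s\ge0$. Suppose also that the
transport $nG_n$, from $\bar p$ to $n\bar p$, maps spatial vectors to spatial
vectors and stretches their proper length by at most a fixed factor. Then
(\ref{linbound}) holds for all sufficiently small $\eps$.
\end{theorem}

The first assumption says that timelike geodesics diverge, as in de Sitter
space. The second holds whenever the translations $q\mapsto P\oplus q$ are
isometries, whatever the torsion.

\medskip
\noindent{\it Proof.} Along the energy axis $w_a=1/N$, so we restrict all
operators to spatial vectors. For spatial $\xi$, the field $J(s)=s\xi$ is a
Jacobi field. Its proper length $j$ satisfies $j(0)=0$, $j'(0)=|\xi|$ and, by the
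Cauchy--Schwarz inequality, $j''\ge\ell^2j$. Sturm comparison gives
$j(s)\ge|\xi|\sinh(\ell s)/\ell$. So the proper length of $\xi$ at $s$ is at
least $|\xi|\sinh(\ell s)/(\ell s)$, and the second assumption yields
\be\label{decay}
|G_n|\le K\eps/\sinh(\ell n\eps).
\ee

Let $n_0=\lceil1/\eps\rceil$. For $n\le n_0$, smoothness and $0\oplus q=q$ give
$|G_n-1/n|\le K\eps$. Hence $|G_n|\le K/n$, and
$|1-G_n|\le\frac{n-1}n(1+K\eps)$ for $n\geq2$. The product (\ref{weights})
telescopes to $|w_a|\le K/N$, which settles $N\le n_0$.

For $N>n_0$, Eq.~(\ref{decay}) gives $\sum_{n>n_0}|G_n|\le K$ and
$\sum_{n>n_0}|G_n|^2\le K\eps$. Any product of factors $1-G_n$ with $n>n_0$ that
occurs in (\ref{weights}) therefore has norm at most $K$. It follows that
$\sum_a|w_a|^2\le K/n_0+K\sum_{a>n_0}|G_a|^2\le K\eps$. $\square$

\medskip
Ref.~\cite{noisy} suggested another geometric mechanism, in which each $W_a$ is
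an isometry from the origin to $N\bar p$. This is impossible when
$\mathcal T\ge\ell^2$. Such a $W_a$ would preserve the spatial subspace, since
$W_a\bar p=\bar p$. The sum rule would then express a spatial $\xi$ as an average
of vectors of proper length $|\xi|$ at $N\bar p$. But we have just seen that the
proper length of $\xi$ there exceeds $|\xi|$.

\section{Beyond linear order in the fluctuations}\label{s:nonlin}

A bound on $\sigma^2$ does not exclude that terms of higher order in $\delta p$
accumulate, or that they shift the mean. Moreover, for $T\gtrsim m$ the deviations
are as large as $\bar p$. We therefore turn to the full recursion (\ref{rec}).

Let $\bv(P)=\mathbf P/P_0$, which we call the velocity. Fix a compact convex
subset $\Omega$ of the open unit ball, and let $\cone$ be the cone of momenta
with $P_0>0$ and $\bv(P)\in\Omega$. Let $\mu(P)$ be either $P_0$ or
$\sqrt{P\cdot P}$. On $\cone$, both are Lipschitz and comparable to $|P|$. Assume
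that $P\oplus q$ is smooth near the set $P\in\cone\cup\{0\}$, $|q|\le q_*$, for
some $q_*>0$.

We call the law \emph{tame} on $\cone$ if there is an $\alpha\ge0$ such that the
following hold for $P\in\cone$ and $|q|\le q_*$. It is understood that in each
case $P\oplus q$ has positive energy and $\mu(P\oplus q)$ is defined.
\begin{itemize}
\item[(T1)] If $q\in\cone$, then $c|q|\le\mu(P\oplus q)-\mu(P)\le K|q|$.
\item[(T2)] If $\mu(P)\ge1$, the first and second $q$-derivatives of
$\mu(P\oplus q)$ are bounded by $K$, and those of $\bv(P\oplus q)$ by
$K\mu(P)^{-\alpha}$.
\item[(T3)] If $\mu(P)\ge1$ and $\alpha\le1$, the $3\times3$ matrix
$h(P)=\partial\bv(P\oplus q)/\partial\mathbf q\,|_{q=0}$ satisfies
$\xi^Th(P)\xi\ge c\,\mu(P)^{-\alpha}|\xi|^2$.
\end{itemize}
In words, the effect of one more particle on the velocity of a heavy body must
stay bounded. Unless it fades faster than $1/\mu$, it must pull that velocity
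toward the particle's own. Ordinary addition is tame, with $\mu=P_0$, $\alpha=1$
and $h=1/P_0$.

\begin{theorem}\label{main}
Let $\oplus$ be tame on $\cone$, and fix $b\ge1$. There are
$\eps_0,r,K>0$ with the following property. Let the constituent momenta lie in
$\cone$, with $\eps/b\le p_0\le b\eps$ and $\eps\le\eps_0$. Assume one of the
following:
\begin{itemize}
\item[(a)] $P\oplus q\in\cone$ for all $P,q\in\cone$ with $|q|\le q_*$;
\item[(b)] $\bar\bv$ is interior to $\Omega$ and the motion is quasi-rigid,
$|\delta p|\le r\eps$.
\end{itemize}
Then (\ref{bound}) holds for every $N$. The constants depend only on the law,
$\Omega$ and $b$, and in case (b) on the distance from $\bar\bv$ to the boundary
of $\Omega$.
\end{theorem}

The proof is in Appendix~\ref{a:proof}. It uses no associativity, metric or
isotropy. Since (\ref{bound}) measures the distance from $\bar p$, it also bounds
the shift of the mean. Case (a) allows deviations comparable to $\bar p$. It
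applies to thermal distributions at any $T/m$, once their tails are cut off.

One consequence is that small fluctuations impose \emph{no} condition on the
Taylor coefficients of a law beyond (\ref{normal}). Take any law obeying
(\ref{normal}) near the origin, and set
\[
P\oplus'q=P+q+\chi(P)\chi(q)\,(P\oplus q-P-q).
\]
Here $0\le\chi\le1$ is smooth, equals $1$ near $0$, and is supported in a ball of
small radius $\delta$. The new law obeys (\ref{normal}) and agrees with $\oplus$
near the origin. It differs from $P+q$ by at most $K\delta|q|$, which gives (T1)
with $\mu=P_0$. It equals $P+q$ for $P_0\ge1$, which gives (T2) and (T3). So
quasi-rigid bodies obey (\ref{bound}) for this law, whatever $\Gamma$, $\Delta$,
$\tilde\Delta$ and the higher coefficients are.

\section{The $\kappa$-Poincar\'e and Snyder laws}\label{s:ex}

Appendix~\ref{a:ex} shows that both laws, and their opposites, are tame and
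satisfy (a) on every cone $\cone$. Theorem~\ref{main} therefore applies to them.
Here we add explicit constants for a body at rest, and show that (\ref{bound}) is
optimal. Throughout, $y(s)=1-e^{-s}$.

\subsection{$\kappa$-Poincar\'e}

In the bicrossproduct basis \cite{MR} the law is
$k\oplus l=(k_0+l_0,\ \mathbf k+e^{-k_0}\mathbf l)$. Normal coordinates $p$ are
given by $k_0=p_0$ and $\mathbf k=y(p_0)\bv(p)$, because
$y(s+t)=y(s)+e^{-s}y(t)$. On spatial vectors $X=-\eps$. Thus
$\Gamma_i{}^{0j}=-\frac12\delta_i^j$, and this law violates (\ref{old}).
Summing the squares of (\ref{lie}) gives
\be\label{kappa}
\sigma^2_{ij}=\tanh\Big(\frac{\eps}{2M_P}\Big)
\coth\Big(\frac{N\eps}{2M_P}\Big)\,C_{ij} .
\ee
The Taylor expansion of (\ref{kappa}) reproduces the growing term in
(\ref{second}). The full expression, however, decreases monotonically with $N$.

The limit $N\to\infty$ can be found with no linearization and no cutoff. With
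$E_a=p_0^1+\dots+p_0^a$, the law gives exactly
\[
\bv(P^{(N)})=\frac1{y(E_N)}\sum_{a=1}^Ne^{-E_{a-1}}\,y(p_0^a)\,\bv(p^a).
\]
This is a convex combination of the constituent velocities. It converges almost
surely to a bounded random vector $\bv_\infty$, a random series of the kind known
as a perpetuity \cite{Vervaat}. Since $E_N/N\to\eps$, we get
$\mathbf P^{(N)}/N\to\eps\bv_\infty$, also in mean square. For an isotropic
distribution the terms of the series are uncorrelated, and
$\langle e^{-2E_{a-1}}\rangle=\langle e^{-2p_0}\rangle^{a-1}$. Hence
\be\label{floor}
\langle|\bv_\infty|^2\rangle
=\frac{\langle y(p_0)^2\,|\bv(p)|^2\rangle}{1-\langle e^{-2p_0}\rangle}
=\frac{\langle\mathbf p^2\rangle}{2\eps M_P}\,\big[1+O(\eps/M_P)\big].
\ee
The last step holds the distribution of $p/\eps$ fixed, with finite third moment.
Equation (\ref{floor}) shows that the term $\eps/M_P$ in (\ref{bound}) cannot be
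improved. The term $1/N$ is already needed for ordinary addition.

For the Maxwell--J\"uttner distribution $e^{-p_0/T}d^3p$, with
$p_0^2=m^2+\mathbf p^2$, integration by parts gives
$\langle p_x^2/p_0\rangle=T$ and
$\langle p_x^2\rangle=T\langle p_0+p_x^2/p_0\rangle=T(\eps+T)$. So at any $T/m$,
\be\label{thermal}
\langle v_{\infty,x}^2\rangle
=\frac{T}{2M_P}\Big(1+\frac T\eps\Big)\big[1+O(\eps/M_P)\big].
\ee
This runs from $T/2M_P$ for a cold gas to $2T/3M_P$ for an ultrarelativistic one.
At 300~K it is about $10^{-30}$. For the neutron star considered in
\cite{comment}, take $N=10^{56}$, $m=1$~GeV and $T=100$~MeV. The second-order
formula (\ref{second}) gives a velocity variance above $10^{15}$, whereas
(\ref{thermal}) gives less than $10^{-20}$.

\subsection{Snyder}

The Lorentz-covariant, nonassociative law on de Sitter space is given in
\cite{BF}. In embedding coordinates $(Y,Y_4)$, with $Y_4^2-Y\cdot Y=1$, it reads
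\be\label{snyder}
Y\oplus k=k+\Big(k_4+\frac{Y\cdot k}{1+Y_4}\Big)Y,\qquad
(Y\oplus k)_4=Y_4k_4+Y\cdot k .
\ee
The point with normal coordinates $P=su$, where $u\cdot u=1$, is
$(Y,Y_4)=(u\sinh s,\cosh s)$.

At linear order we can treat every bracketing at once. Consider two clusters of
masses $s$ and $t$, nearly at rest. By (\ref{snyder}) their velocities combine
with weights $1-\theta$ and $\theta$, where
\[
\theta=\frac{\sinh t}{\sinh(s+t)}
=\frac{y(t)}{y(s+t)}\cdot\frac{e^{-s}(1+e^{-t})}{1+e^{-s-t}} .
\]
The last factor lies between $e^{-s}$ and $1$. Therefore
$\theta\le y(t)/y(s+t)$ and $1-\theta\le y(s)/y(s+t)$. Multiply these bounds
along the chain of clusters that contain constituent $a$. On spatial vectors this
gives $0\le w_a\le y(\eps)/y(N\eps)\le1/N+\eps$. The sum rule gives
$\sum_aw_a^2\le\max_aw_a$, so for every bracketing
\be
\sigma^2_{ij}=\nu_NC_{ij},\qquad
\frac1N\le\nu_N\le\frac1N+\frac{\eps}{M_P}.
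\ee

\section{Outlook}

The second-order growth of thermal fluctuations cannot be cancelled, but for many
laws it need not be. For tame laws the fluctuations obey (\ref{bound}) at every
$N$. For associative laws the spectrum of the torsion decides the linearized
problem, and divergence of timelike geodesics gives a geometric sufficient
condition without associativity.

Some limits of these results should be kept in view. Theorems~\ref{groups} and
\ref{curv} are linear in $\delta p$. Theorem~\ref{main} is nonlinear, but it gives
only a sufficient condition and assumes bounded constituent momenta. As in
\cite{comment,noisy}, the constituents are independent, so binding forces are not
included.

The floor (\ref{thermal}) also calls for interpretation. It arises because only
about $M_P/\eps$ constituents carry appreciable weight in the sum. This unequal
weighting underlies the objections of \cite{multi} to the $\kappa$-Poincar\'e
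total momentum. We have determined its statistical effect, but have not addressed
the center-of-mass coordinates discussed there. Whether an apparatus responds to
$\bv(P^{(N)})$ depends on how it couples to the body. If it does, the thermal
velocity variance would stop falling with mass near $2M_P$, some tens of
micrograms.

\appendix

\section{Proof of Theorem~\ref{main}}\label{a:proof}

Write $\rho^2=\tr C$, so that $\rho\le K\eps$. Let
$\|Z\|=\langle|Z|^2\rangle^{1/2}$, and let $\langle\cdot\rangle_n$ be the average
conditional on $p^1,\dots,p^n$. Put
\[
Z_n=P^{(n)}-n\bar p,\qquad D_n=\bv(P^{(n)})-\bar\bv,\qquad\mu_n=\mu(P^{(n)}).
\]
We take $\eps_0$ small enough that every second argument of $\oplus$ below has
norm at most $q_*$.

In Steps 1--3 we assume that $P^{(n)}\in\cone$ for all $n\ge1$. This is immediate
in case (a), and Step~4 proves it in case (b). By (T1),
\be\label{size}
c\,n\eps\le\mu_n\le Kn\eps .
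\ee
With this $c$, set $n_0=\lceil1/(c\eps)\rceil$. Then $\mu_n\ge1$ for $n\ge n_0$,
and $P^{(n)}$ lies in a fixed compact set for $n\le n_0$. In each step, $P$ stands
for $P^{(n)}$.

\medskip\noindent{\it Step 1: $N\le n_0$.}
Let $B_P(q)=P\oplus q-P-q$. Since $B_0=0$, the first and second $q$-derivatives
of $B_P$ are bounded by $K|P|\le Kn\eps$. For $n\ge1$, Eq.~(\ref{normal}) gives
$B_P(P/n)=0$, and $P/n-\bar p=Z_n/n$. Hence $|B_P(\bar p)|\le K\eps|Z_n|$. The
recursion (\ref{rec}) reads
\be\label{Z}
Z_{n+1}=Z_n+B_P(\bar p)+\zeta_n,\qquad
\zeta_n=P\oplus p^{n+1}-P\oplus\bar p .
\ee
Taylor's theorem and $\langle\delta p^{n+1}\rangle_n=0$ give
\be\label{zeta}
|\zeta_n|\le K|\delta p^{n+1}|,\qquad|\langle\zeta_n\rangle_n|\le K\rho^2 .
\ee
The variables $\zeta_n-\langle\zeta_n\rangle_n$ are mutually uncorrelated, so
\be\label{mart}
\Big\|\sum_{j<n}\zeta_j\Big\|\le K(\sqrt n\,\rho+n\rho^2).
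\ee
For $n\le n_0$ we have $\sqrt n\,\rho\le K$. Therefore
$\|Z_n\|\le K\sqrt n\,\rho+K\eps\sum_{j<n}\|Z_j\|$. The discrete Gronwall
inequality and $n\eps\le K$ give
\be\label{step1}
\|Z_n\|\le K\sqrt n\,\rho\qquad(n\le n_0).
\ee
This proves (\ref{bound}) for $N\le n_0$. We also have
$D_n=(\mathbf Z_n-Z_{n,0}\bar\bv)/P_0$, so $\|D_{n_0}\|^2\le K\rho^2/\eps$.

\medskip\noindent{\it Step 2: the velocity for $n\ge n_0$.}
Let $\gamma_n=(n\eps)^{-\alpha}$. This nonrandom sequence is bounded for
$n\ge n_0$, and by (\ref{size}) it is comparable to $\mu_n^{-\alpha}$. Put
$F(q)=\bv(P\oplus q)$ and $\hat p=\eps(1,\bv(P))$. Since $\hat p$ is parallel to
$P$, we have $F(\hat p)=\bv(P)$. Also $\bar p-\hat p=-\eps(0,D_n)$. Let $h_n$ be
the mean of $\partial F/\partial\mathbf q$ over the segment from $\hat p$ to
$\bar p$. It depends only on $p^1,\dots,p^n$, and we have exactly
\be\label{D}
D_{n+1}=(1-\eps h_n)D_n+\eta_n,\qquad\eta_n=F(p^{n+1})-F(\bar p).
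\ee
By (T2),
\be\label{eta}
|h_n|\le K\gamma_n,\quad|h_n-h(P)|\le K\eps\gamma_n,\quad
|\eta_n|\le K\gamma_n|\delta p^{n+1}|,\quad
|\langle\eta_n\rangle_n|\le K\gamma_n\rho^2 .
\ee
If $\alpha\le1$, then (T3) gives
$|(1-\eps h_n)\xi|^2\le(1-2c\eps\gamma_n+K\eps^2\gamma_n)|\xi|^2$. So for small
$\eps_0$, both $|1-\eps h_n|$ and its square are at most
\[
\lambda_n=\begin{cases}1-c\,\eps\gamma_n,&\alpha\le1,\\
1+K\eps\gamma_n,&\alpha>1.\end{cases}
\]
For any nonnegative sequence $x_n$, $n\ge n_0$, and any constant $f\ge0$,
\be\label{lemma}
x_{n+1}\le\lambda_nx_n+\gamma_nf
\quad\Longrightarrow\quad x_n\le K(x_{n_0}+f/\eps).
\ee
For $\alpha\le1$ this holds because $x_n\le\max\{x_{n_0},f/(c\eps)\}$ by
induction. For $\alpha>1$ it holds because $\sum_{n\ge n_0}\eps\gamma_n\le K$,
which also bounds the products of the $\lambda_n$.

Now square (\ref{D}) and average. Since $|D_n|\le2$, the cross term is at most
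$K\gamma_n\rho^2$ by (\ref{eta}). So is $\|\eta_n\|^2$. Thus
$\|D_{n+1}\|^2\le\lambda_n\|D_n\|^2+K\gamma_n\rho^2$, and (\ref{lemma}) gives
\be\label{step2}
\|D_n\|^2\le K\rho^2/\eps\qquad(n\ge n_0).
\ee

\medskip\noindent{\it Step 3: the magnitude for $N>n_0$.}
By (\ref{normal}), $\mu(P\oplus\hat p)=\mu(P)+\mu(\hat p)$. Replacing $\hat p$ by
$\bar p$ and using (T2) gives
\[
|\mu(P\oplus\bar p)-\mu(P)-\mu(\bar p)|\le K\eps|D_n| .
\]
Again by (T2), the increments $\mu(P\oplus p^{n+1})-\mu(P\oplus\bar p)$ obey the
bounds (\ref{zeta}), so their sums obey (\ref{mart}). Sum from $n_0$ to $N-1$,
and use (\ref{step1}) and (\ref{step2}):
\[
\|\mu_N-N\mu(\bar p)\|
\le K\big(\sqrt{n_0}\,\rho+N\sqrt\eps\,\rho+\sqrt N\rho+N\rho^2\big)
\le KN\sqrt\eps\,\rho .
\]
The last step uses $1/N\le K\eps$ and $\rho\le K\eps$. On $\cone$, the ratio
$P/\mu(P)$ is a bounded Lipschitz function of $\bv(P)$. Hence
\[
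\|P^{(N)}/N-\bar p\|\le K\|\mu_N/N-\mu(\bar p)\|+K\eps\|D_N\|
\le K\sqrt\eps\,\rho ,
\]
which is (\ref{bound}).

\medskip\noindent{\it Step 4: confinement in case (b).}
We argue by induction, for each realization of the momenta. We have
$P^{(1)}=p^1\in\cone$. Suppose $P^{(1)},\dots,P^{(n)}\in\cone$. Then the
recursions and pointwise bounds above are valid up to and including the step from
$n$ to $n+1$.

If $n<n_0$, Eq.~(\ref{Z}) gives $|Z_{j+1}|\le(1+K\eps)|Z_j|+Kr\eps$ for
$j\le n$. So $|Z_{n+1}|\le Kr(n+1)\eps$. For small $r$ the energy of $P^{(n+1)}$
is then at least $(n+1)\eps/2$, and $|D_{n+1}|\le Kr$.

If $n\ge n_0$, Eq.~(\ref{D}) gives
$|D_{j+1}|\le\lambda_j|D_j|+K\gamma_jr\eps$ for $n_0\le j\le n$. Since
$|D_{n_0}|\le Kr$, Eq.~(\ref{lemma}) again gives $|D_{n+1}|\le Kr$.

In both cases $K$ is independent of $n$ and $r$. Choose $r$ so that $Kr$ is less
than the distance from $\bar\bv$ to the boundary of $\Omega$. Then
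$P^{(n+1)}\in\cone$. $\square$

\section{Tameness of the two standard laws}\label{a:ex}

Below, $\bv=\bv(P)$ with $P\in\cone$.

\medskip\noindent{\it $\kappa$-Poincar\'e.}
Take $\mu=P_0$ and $q_*=1/2$. Energy is additive, which gives (T1) and the first
half of (T2). In normal coordinates,
\[
\bv(P\oplus q)=\bv+f_\pm\,(\mathbf q-q_0\bv),\qquad
f_\pm=\frac{e^{\pm q_0}-1}{q_0\,\big(e^{\pm(P_0+q_0)}-1\big)} ,
\]
with the upper sign for the law and the lower sign for its opposite. For
$q\in\cone$ we have $0<q_0f_\pm<1$. The new velocity is then a convex combination
of $\bv$ and $\bv(q)$, which proves (a).

Let $P_0\ge1$. Then $f_+$ and its first two $q_0$-derivatives are $O(e^{-P_0})$,
so the law is tame with $\alpha=2$. The function $f_-$ and its first two
$q_0$-derivatives are bounded, and $h=1/y(P_0)\ge1$. So the opposite law is tame
with $\alpha=0$.

\medskip\noindent{\it Snyder.}
Take $\mu=\sqrt{P\cdot P}$ and write $P=su$. The unit vector $u$ ranges over a
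compact set. The embedding coordinates of $q$ are $k=q\sinh t/t$ and
$k_4=\cosh t$, where $t^2=q\cdot q$. They are entire functions of $q$. For
$q\in\cone$, Eq.~(\ref{snyder}) makes the sum, in either order, a positive
combination of $P$ and $q$. This proves (a).

In either order, the mass $\mu'$ of the sum satisfies
\[
\cosh\mu'=k_4\cosh s+(u\cdot k)\sinh s .
\]
For $q\in\cone$ we have $\sinh t\le u\cdot k\le\Lambda\sinh t\le\sinh\Lambda t$,
with a constant $\Lambda\ge1$ that depends only on $\Omega$. Hence
$s+t\le\mu'\le s+\Lambda t$, which is (T1).

Now let $s\ge1$ and let $q_*$ be small. Put $z=k_4+(u\cdot k)\tanh s$. This is
close to $1$ and has bounded $q$-derivatives, and
\[
\mu'=\ln\cosh s+\ln\Big(z+\sqrt{z^2-\cosh^{-2}s}\Big).
\]
The square root stays away from zero, so the first half of (T2) holds.

For $P\oplus q$, Eq.~(\ref{snyder}) gives
\[
\bv(P\oplus q)=\bv+\frac{\mathbf k-k_0\bv}{H\sinh s},\qquad
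H=\frac{k_0}{\sinh s}+u_0\Big[k_4+(u\cdot k)\tanh\frac s2\Big].
\]
The function $H$ has bounded $q$-derivatives and equals $u_0\ge1$ at $q=0$, so
$H\ge1/2$ for small $q_*$. The first two derivatives of the velocity are then
$O(e^{-s})$, and the law is tame with $\alpha=2$.

For the opposite law,
\[
\bv(q\oplus P)=\bv+\frac{\beta\,(\mathbf k-k_0\bv)}{u_0+\beta k_0},\qquad
\beta=\coth s+\frac{u\cdot k}{1+k_4}.
\]
This has bounded first and second $q$-derivatives, and $h=\coth s/u_0\ge c$. So
the opposite law is tame with $\alpha=0$.

\end{document}
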